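\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Sns}{S^{\mathrm{ns}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[The parity obstruction to $p$-adic functoriality]{The parity obstruction to $p$-adic Langlands functoriality for definite unitary groups}
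\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Langlands direct sum to extend to a morphism between eigenvarieties of definite unitary groups. The CM extension and the tame level are arbitrary, and $p$ is any prime at which the groups are quasi-split. When the places above $p$ split, we list the refinement maps for which the morphism exists at every level. We also show that the obstruction disappears when eigenvarieties are replaced by big Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=U(V_1)\times\cdots\times U(V_r)$ and $G=U(V)$ be definite unitary groups for a CM extension $E/F$, with $n_i=\dim V_i$ and $n=\dim V=\sum n_i$. The Langlands direct sum is an $L$-homomorphism $\xi:{}^LH\to{}^LG$. White \cite{Wh} asked for a corresponding morphism of eigenvarieties $\cD_H\to\cD_G$. It depends upon a refinement map, that is, a permutation $\sigma_v\in\mathfrak S_n$ for each place $v\mid p$. He constructed the morphism when the $\sigma_v$ are shuffles and the groups are quasi-split at all finite places, under four further hypotheses:
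\begin{itemize}
\item $E/F$ is unramified at all finite places;
\item $p$ splits completely in $E$;
\item at one non-split place the forms on $H$ have a fixed supercuspidal component, whose transfer is a discrete series packet;
\item the remaining level is Iwahori level at split places.
\end{itemize}
Majumdar \cite{Ma} treated the case $F=\Q$, $r=2$, $\sigma=1$, assuming that the classical transfer to the definite group exists. The interpolation theorems of Chenevier \cite{Ch2}, Hansen \cite{Ha} and Johansson--Newton \cite{JN} likewise take a dense set of classical transfers as their input.

One would like to remove all of these hypotheses. We shall see that the resulting statement is false, and we shall find the correct one. Theorem \ref{thm:main} asserts that the morphism exists, for a suitable level on $G$, if and only if $\sigma$ is a shuffle and each irreducible component of $\cD_H$ satisfies explicit conditions on its generic Galois representation. The essential condition is a congruence modulo $2$. The only assumption on $E/F$, $p$, the groups and the level is that the groups are quasi-split above $p$. In particular, White's theorem remains true if one retains only the discreteness of the transfer at one place (Corollary \ref{cor:white}).

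When $r\geq2$ and the places above $p$ split in $E$, we obtain an answer in closed form (Theorem \ref{thm:all}). The morphism exists at every tame level if and only if $G$ is quasi-split at all finite places, $\sigma$ is a shuffle, and
\[
\sum_{v\mid p}[F_v:\Q_p]\,\sigma_v(a_v)\pmod 2
\]
takes the same value on all tuples $(a_v)$ of indices belonging to a common factor of $H$. If $r=2$ and $p$ splits completely, this congruence says that $[F:\Q]$ is even and that each $\sigma_v$ alternates between the two factors.

The parity obstruction is peculiar to finite slope. If $G$ is quasi-split at all finite places and one place above $p$ splits, then the transfer always exists for the integral Hecke algebras of completed cohomology (Theorem \ref{thm:big}).

Our main input is the endoscopic classification \cite{Mok,KMSW,CZ}, whose remaining prerequisites are supplied by the preprints \cite{AGIKMS,HD}. The dependence of classical multiplicities upon the order of the weights is well known (cf.\ \cite[Appendix A]{BC}). Ludwig \cite{Lu} exploited the analogous phenomenon on eigenvarieties for inner forms of $SL_2$. We view eigenvarieties inside spaces of pseudocharacters, as do Newton--Thorne \cite{NT}. Lemma \ref{lem:irr} uses the idea of a weak abelian direct summand, due to B\"ockle--Hui \cite{BH}. The congruences of Section \ref{sec:big} follow Scholze \cite[\S7]{Sc}, Emerton--Pa\v{s}k\=unas \cite{EP} and Fintzen--Shin \cite{FS}. In \cite{EP} they are used to overcome the local obstruction to the Jacquet--Langlands transfer.

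The article is arranged as follows. Section \ref{sec:eig} collects the known results that we use, and Section \ref{sec:def} defines the morphism. Section \ref{sec:comp} attaches discrete invariants to an irreducible component. Section \ref{sec:exist} decides when the morphism exists, and Section \ref{sec:big} treats big Hecke algebras.

\subsection{Conventions and notation}
We identify $\mathbf C$ with $\qpbar$ and put $\val(p)=1$. Uniformizers correspond to geometric Frobenius elements, the cyclotomic character has Hodge--Tate weight $-1$, and induction is normalised. Rigid spaces are viewed over $\mathbf C_p$.

Put $d=[F:\Q]$ and let $c$ be complex conjugation. The word \emph{split}, applied to a place, refers to $E/F$. For each finite place $v$ of $F$, fix a place $\tilde v$ of $E$ above it. Let $S_p$ be the set of places of $F$ above $p$. For $v\in S_p$, put $d_v=[F_v:\Q_p]$ and let $\Sigma_v$ be the set of embeddings $\tau:E\to\qpbar=\mathbf C$ inducing $\tilde v$. These embeddings lie above $d_v$ real places of $F$, and each real place arises from exactly one $v$.

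\section{The eigenvariety}\label{sec:eig}

\subsection{The groups and the datum}
Let $V_1,\dots,V_r,V$ be totally definite hermitian spaces as above. We assume that $H$ and $G$ are quasi-split at the places in $S_p$. Divide $\{1,\dots,n\}$ into consecutive \emph{blocks} $I_i$ of size $n_i$, and let $a\mapsto a^*$ be the involution that reverses each block. Every definition made for $H$ applies to $G$ on taking $r=1$.

For a hermitian space $V'$, let $R(V')$ be the set of finite places at which $U(V')$ is not quasi-split. It is empty if $\dim V'$ is odd. If $V'$ is definite of even dimension $m$, then $\#R(V')\equiv dm/2\pmod2$. We write $R=R(V)$.

Fix a unitary Hecke character $\mu$ of $E$ extending the quadratic character of $E/F$. Put $\mu_k=\mu$ for odd $k$ and $\mu_k=1$ for even $k$. Let $S$ be a finite set of finite places, disjoint from $S_p$, such that $E$, $\mu$, $H$ and $G$ are unramified outside $S\cup S_p$. Outside this set we fix hyperspecial subgroups, almost all of which come from integral models. A \emph{tame level} $e_H$ is a family of idempotents $e_{H,v}\in\mathcal C_c^\infty(H(F_v))$ for $v\in S$. Places may be added to $S$ by using the spherical idempotents. We may therefore assume that the set $\Sns$ of non-split places in $S$ is non-empty.

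\subsection{Parameters}
A \emph{parameter of rank $m$} is an isobaric sum $\phi=\boxplus_{j\in\cJ}\Pi_j$ on $GL_m(\mathbf A_E)$ of conjugate self-dual cuspidal representations with the following property. At each embedding $\tau$, its archimedean parameter is $\bigoplus_a(z/\bar z)^{h_{\tau,a}}$, with distinct \emph{exponents} $h_{\tau,a}\in\frac{n-1}2+\Z$. We use $n$ rather than $m$ here so that $\xi$ becomes the isobaric sum. For $Q\subset\cJ$, put $\phi_Q=\boxplus_{j\in Q}\Pi_j$.

\begin{theorem}\label{thm:gal}
A parameter $\phi$ is tempered at all finite places. There is a semisimple $p$-adic Galois representation $\rho_\phi$ that is de Rham above $p$, with $\tau$-Hodge--Tate weights $\frac{n-1}2-h_{\tau,a}$, and whose Frobenius semisimple Weil--Deligne representation at every finite place $w$ corresponds to $\phi_w\otimes|\cdot|^{(1-n)/2}$. If $\phi$ is cuspidal, then some $\ell$-adic member of the associated compatible system is irreducible.
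\end{theorem}
\begin{proof}
See \cite{Ca1,Ca2} and, for the last assertion, \cite[Theorem 1.7]{PT}.
\end{proof}

Let $A$ be the group of subsets of $\cJ$ under symmetric difference. For a non-split place $v$, let $A_v$ be the $\mathbf F_2$-vector space on the isomorphism classes of irreducible summands of $\phi_v$ that are conjugate self-dual of sign $(-1)^{n-1}$. The multiplicities in $\phi_{Q,v}$ define a homomorphism $A\to A_v$, $Q\mapsto Q_v$. We write $z_v$ for the image of $\cJ$. For split $v$, put $A_v=0$.

\begin{theorem}\label{thm:class}
Let $V'$ be a hermitian space of dimension $m$.
\begin{itemize}
\item Let $\pi$ be a discrete automorphic representation of $U(V')$ having the infinitesimal character of an algebraic representation of regular highest weight. Then its base change, twisted by $\mu_{n-m}$, is a parameter of rank $m$. We call it the parameter of $\pi$.
\item Let $\phi$ be a parameter of rank $m$. Each $\Pi_{j,v}$ has sign $(-1)^{n-1}$. The local packet of $\phi$ at $v$ is indexed by the characters $\eta_v$ of $A_v$ with $\eta_v(z_v)=\epsilon_v$, where the signs $\epsilon_v$ depend only upon $V'$ and have product $1$. If $m$ is even and $v$ is finite, then $\epsilon_v=-1$ exactly when $v\in R(V')$.
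\item The discrete automorphic representations with parameter $\phi$ correspond to the families $(\eta_v)$, almost all trivial, such that $\prod_v\eta_v(Q_v)=1$ for all $Q\in A$.
\item Let $v$ be a real place at which $V'$ is definite. Up to a sign independent of $k$, the value of $\eta_v$ on the summand with the $k$-th largest exponent is $(-1)^k$.
\end{itemize}
Tempered packets are obtained by decomposing the representations induced from discrete series packets of Levi subgroups.
\end{theorem}
\begin{proof}
See \cite{Mok} and \cite[Theorems 1.6.1 and 1.7.1]{KMSW}, or \cite{CZ}. Regularity of the weight excludes non-generic Arthur parameters. The archimedean formula comes from Shelstad's theory and is made explicit in \cite{Ic}.
\end{proof}

At a finite non-split place $v$, we say that $\phi_Q$ is \emph{hyperbolic} if each conjugate self-dual irreducible summand of $\phi_{Q,v}$ has even multiplicity. Summands of the opposite sign always have even multiplicity, so this means that $Q_v=0$.

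\subsection{Refinements}\label{ssec:ref}
Let $v\in S_p$, and let $T\subset B$ be the diagonal torus and the upper triangular Borel subgroup of $H_{F_v}$. If $v$ splits, then $T(F_v)=(E_{\tilde v}^\times)^n$. Otherwise $T(F_v)$ is the image of $(E_{\tilde v}^\times)^n$ under $(y_a)\mapsto(y_a/c(y_{a^*}))$. In both cases a smooth character $\chi_v$ of $T(F_v)$ gives $n$ characters of $E_{\tilde v}^\times$. We multiply those with index $a\in I_i$ by $\mu_{n-n_i}$ and denote the results by $\chi_{v,a}$. In the non-split case, $\chi_{v,a^*}$ is the conjugate dual of $\chi_{v,a}$.

An \emph{accessible refinement} of $\pi_v$ is a character $\chi_v$ such that $\pi_v\hookrightarrow\Ind_B\chi_v$. We call $\chi_v$ \emph{generic} if $\chi_{v,a}/\chi_{v,b}\notin\{1,|\cdot|^{\pm1}\}$ for all $a\ne b$. In that case $\Ind_B\chi_v$ is irreducible. Indeed, for a regular character the question reduces to rank one, where the reducibility points are known (see \cite{Ke} for unitary groups).

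Hence a tempered $\pi_v$ with a generic accessible refinement $\chi_v$ equals $\Ind_B\chi_v$, and $\chi_v$ is unitary. Its packet is a singleton with parameters $\bigoplus_{a\in I_i}\chi_{v,a}$, and every Weyl conjugate of $\chi_v$ is accessible.

\subsection{The eigenvariety of type $(p,S,e)$}
Let $\cT$ be the rigid space of tuples $(\delta_{v,a})_{v\in S_p,\,1\le a\le n}$ of continuous characters of $E_{\tilde v}^\times$. A point has \emph{slope at most $C$} if $|\val\delta_{v,a}(p)|\le C$ for all $v$ and $a$. It is \emph{locally algebraic} if
\begin{equation}\label{eq:delta}
\delta_{v,a}(y)=\chi_{v,a}(y)\,|y|^{(1-n)/2}\prod_{\tau\in\Sigma_v}\tau(y)^{h_{\tau,a}+(1-n)/2}
\end{equation}
with $\chi_{v,a}$ smooth and $h_{\tau,a}\in\frac{n-1}2+\Z$. Let $\Gamma$ be the Galois group of the maximal extension of $E$ unramified outside $S\cup S_p$. Let $\fX_m$ be the space of its $m$-dimensional continuous pseudocharacters \cite{Ch3}, and put $\fX_H=\prod\fX_{n_i}$.

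Let $\pi=\otimes\pi_i$ be an automorphic representation of $H$ of regular highest weight, spherical outside $S\cup S_p$ and not killed by $e_H$. Let $\phi_i$ be the parameter of $\pi_i$, and number its exponents $h_{\tau,a}$, $a\in I_i$, in decreasing order. Put $\phi(\pi)=\boxplus\phi_i$. A choice $\chi$ of accessible refinements defines, through \eqref{eq:delta}, a \emph{classical point}
\[
\bigl((\tr\rho_{\phi_i})_i,(\delta_{v,a})\bigr)\in\fX_H\times\cT .
\]
The tuple $(\delta_{v,a})$ is the base change of the usual normalised refinement $\kappa(\pi_\infty)\chi\delta_B^{-1/2}$, multiplied by a fixed character. Here $\kappa(\pi_\infty)$ is the highest weight. The weight space $\mathcal W$ parameterises the characters of the maximal compact subgroup of $\prod_{v\in S_p}T(F_v)$.

\begin{theorem}\label{thm:eig}
The reduced eigenvariety $\cD_H$ of tame level $e_H$ is the Zariski closure of the classical points in $\fX_H\times\cT$. It has the following properties.
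\begin{enumerate}
\item It is finite over $\cT$ and equidimensional of dimension $nd$. Each irreducible component has Zariski-open image in $\mathcal W$.
\item Every point has an affinoid neighbourhood that is finite over a polydisc in $\mathcal W$, and whose irreducible components all surject onto this polydisc.
\item For each $C$ there is an $N$ with the following property. A locally algebraic point of $\cD_H$ of slope at most $C$ is classical if $h_{\tau,a}-h_{\tau,b}>N$ whenever $a<b$ lie in the same block.
\item The sums $\sum_{a\le m}\val\delta_{v,a}(p)$ are bounded below on $\cD_G$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the construction and these properties, see \cite{Ch1} and \cite[\S2]{Wh} when $p$ splits completely. For general $p$, see \cite{Lo}, \cite[\S3.2]{Em2} and \cite[Proposition 4.2.36, Lemma 4.4.2, Theorem 4.4.5]{Em1}. The pseudocharacters interpolate by \cite[\S7]{Ch1}. The resulting finite map to $\fX_H\times\cT$ is a closed immersion, because the spherical Hecke operators are polynomials in traces of Frobenius powers (cf.\ \cite[\S2.18]{NT}).
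\end{proof}

\section{$p$-adic Langlands functoriality: definitions}\label{sec:def}

\subsection{Places in $S$}
Fix $e_H$. For $v\in S$, let $\Phi_v$ be the set of transfers under $\xi$ of the parameters of the tempered representations not killed by $e_{H,v}$. We call $e_G$ \emph{large} if, for each $v\in S$, the idempotent $e_{G,v}$ kills no member of a packet with parameter in $\Phi_v$.

\begin{lemma}\label{lem:large}
The elements of $\Phi_v$ have finitely many restrictions to inertia. The idempotents of sufficiently small compact open subgroups form a large tame level.
\end{lemma}
\begin{proof}
By Harish-Chandra's finiteness theorem, the tempered representations of a given level arise from finitely many discrete series of Levi subgroups, up to unramified twist. The irreducible summands of the elements of $\Phi_v$ therefore lie in finitely many classes modulo unramified twist. Each class has finitely many conjugate self-dual members, and packets are finite. Thus the members of the corresponding packets of $G(F_v)$ lie in finitely many Bernstein components. They all have non-zero vectors fixed by one compact open subgroup.
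\end{proof}

\subsection{Places in $S_p$}
A \emph{refinement map} is a family $\sigma=(\sigma_v)_{v\in S_p}$ in $\mathfrak S_n$ such that $\sigma_v(a^*)=n+1-\sigma_v(a)$ when $v$ is non-split. It is a \emph{shuffle} if each $\sigma_v$ is increasing on each block. Refinement maps, and shuffles, exist unless some $v\in S_p$ is non-split and at least two of the $n_i$ are odd (see Remark \ref{rem:odd}).

If $\chi_v$ is a character of the torus of $H(F_v)$, then the tuple $(\chi_{v,\sigma_v^{-1}(a)})_a$ comes from a character $\chi_v^\sigma$ of the torus of $G(F_v)$. For non-split $v$, note that a fixed point of $*$ lies in the only odd block, for which $\mu_{n-n_i}=1$.

A locally algebraic point is \emph{$(\sigma,N)$-regular} if
\[
h_{\tau,a}-h_{\tau,b}>N\qquad\text{whenever }\tau\in\Sigma_v\text{ and }\sigma_v(a)<\sigma_v(b).
\]
If such a point has slope at most $C$, then \eqref{eq:delta} gives $|\val(\chi_{v,a}/\chi_{v,b})(p)|>N-2C$ for $a\neq b$. Its characters $\chi_v$ are therefore generic once $N$ is large in terms of $C$.

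\subsection{Definitions}
Define $\Xi_\sigma:\fX_H\times\cT\to\fX_n\times\cT$ by
\[
\Xi_\sigma\bigl((t_i),(\delta_{v,a})\bigr)=\Bigl(\sum_it_i,\ (\delta_{v,\sigma_v^{-1}(a)})\Bigr).
\]

\begin{definition}
The \emph{$p$-adic Langlands functoriality morphism} for $(\xi,\sigma)$ exists if $\Xi_\sigma(\cD_H)\subset\cD_G$. It is then the restriction of $\Xi_\sigma$.
\end{definition}

As in \cite[\S3]{Wh}, this is the unique morphism compatible with the maps on weights, refinements and spherical Hecke algebras. The permutation acts on the exponents. It therefore acts on highest weights through the shifted action, as compatibility with the classical transfer requires.

\section{The invariants of an irreducible component}\label{sec:comp}

\subsection{The classical criterion}
Let $V'$ be totally definite of dimension $m$, and let $\phi$ be a parameter of rank $m$. Choose an embedding above each real place of $F$, and assign the positions $1,\dots,m$ to its exponents in decreasing order. Let $\pos(Q)$ be the sum, over the real places, of the positions occupied by $\phi_Q$. If $\phi_Q$ has even rank, the parity of $\pos(Q)$ is independent of the chosen embeddings.

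Let $S'\supset R(V')$ be a non-empty finite set of finite non-split places. Assume that at every other finite non-split place, $A_v$ is zero or is spanned by a single one-dimensional summand. This holds when $E/F$ and $\phi$ are unramified at $v$. It also holds when $\phi_v$ comes from a generic character. We call $Q\subset\cJ$ \emph{central} if $\phi_Q$ has even rank and, at each $v\in S'$, either $\phi_Q$ or $\phi_{\cJ\setminus Q}$ is hyperbolic.

\begin{lemma}\label{lem:crit}
There is an automorphic representation of $U(V')$ with parameter $\phi$ if and only if
\begin{enumerate}
\item $\phi$ is not hyperbolic at any $v\in R(V')$, and
\item $\pos(Q)\equiv\#\{v\in R(V'):\phi_Q\text{ is not hyperbolic at }v\}\pmod2$ for every central $Q$.
\end{enumerate}
Its finite components outside $S'$ may then be prescribed within their packets, almost all being spherical. Condition (2) follows from (1) if $\phi_v$ is discrete for some $v\in S'$.
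\end{lemma}
\begin{proof}
Condition (1) says that all the local packets are non-empty, so we may assume it. Let $A^+\subset A$ and $A_v^+\subset A_v$ be the kernels of $(-1)^{\dim}$. For finite $v\notin S'$ we have $A_v^+=0$.

It suffices to make $\prod\eta_v$ trivial on $A^+$. Indeed, if $m$ is odd, then $A$ is generated by $A^+$ and $\cJ$, and the value on $\cJ$ is $\prod\epsilon_v=1$. If $m$ is even, the product is $1$ or $(-1)^{\dim}$. In the second case we multiply $\eta_v$ by $(-1)^{\dim}$ at one place of $S'$, which does not change $\eta_v(z_v)$.

The real places contribute the character $(-1)^{\pos}$ of $A^+$. For $v\in S'$, put $Z_v=A_v^+\cap\{0,z_v\}$. The possible restrictions $\eta_v|_{A_v^+}$ are all the extensions of one character $\zeta_v$ of $Z_v$, which is non-trivial exactly when $v\in R(V')$. The central subsets form the kernel $A^0$ of
\[
A^+\longrightarrow\prod_{v\in S'}A_v^+/Z_v .
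\]
Every character of $A^+/A^0$ extends to this product. A suitable family $(\eta_v)$ therefore exists if and only if $(-1)^{\pos}\prod\zeta_v$ is trivial on $A^0$. This is (2).

If some $\phi_v$ is discrete, it has no non-zero hyperbolic summand, so only $\emptyset$ and $\cJ$ can be central. For these, (2) follows from $\prod\epsilon_v=1$.
\end{proof}

The proof also shows that centrality is unaffected by enlarging $S'$.

\subsection{Irreducibility in general weight}
Call a finite set of real numbers \emph{sparse} if distinct subsets of the same size have distinct sums and no three elements form an arithmetic progression.

\begin{lemma}\label{lem:irr}
If a cuspidal parameter $\Pi$ has sparse exponents at every embedding, then $\rho_\Pi$ is irreducible.
\end{lemma}
\begin{proof}
Suppose that $\rho_\Pi$ has a proper summand of dimension $k>0$. Its determinant is de Rham, and so comes from an algebraic Hecke character. Let $\rho_\ell$ be an irreducible member of the compatible system of $\Pi$, and let $\nu$ be the corresponding $\ell$-adic realisation of this character. Let $\mathcal G$ be the Zariski closure of the image of $\rho_\ell\oplus\nu$. It is reductive. The function $\det(\wedge^k\rho_\ell(g)-\nu(g))$ vanishes on almost all Frobenius elements, and hence on $\mathcal G$.

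Let $x_1,\dots,x_m$ be the weights in $\rho_\ell$ of a maximal torus $\mathcal S$ of $\mathcal G$. A Hodge--Tate cocharacter can be conjugated into $\mathcal S$. Hence the $x_a$ are distinct and satisfy the two conditions defining sparseness. Since $\mathcal S$ is irreducible, $\nu|_{\mathcal S}=\sum_{a\in J}x_a$ for a subset $J$ of size $k$, and $J$ is unique. The normaliser of $\mathcal S$ fixes $\nu$, so it preserves $J$.

Suppose that $\alpha$ is a root and that $x_a$ and $x_a+\alpha$ are both weights. They then make up the whole $\alpha$-string, so the reflection in $\alpha$ interchanges them. The sum of the weight spaces indexed by $J$ is therefore stable under the Lie algebra of $\mathcal G$, as well as under the normaliser of $\mathcal S$. It is thus stable under $\mathcal G$, a contradiction.
\end{proof}

\subsection{The generic Galois representation}
Let $X$ be an irreducible component of $\cD_H$, and let $L$ be an algebraic closure of the fraction field of $\cO(X)$. The $r$ pseudocharacters on $X$ are traces of semisimple representations of $\Gamma$ over $L$. List all their irreducible summands as $(\rho_j)_{j\in\cJ}$, and put $\rho_Q=\bigoplus_{j\in Q}\rho_j$.

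Let $v\in\Sns$. Call a representation of $W_{E_{\tilde v}}$ \emph{special} if it has the form $\vartheta\otimes|\cdot|^{(k+1-n)/2}$, where $0\le k<n$ and $\vartheta$ is smooth, irreducible and conjugate self-dual. A Galois representation is \emph{hyperbolic at $v$} if every special representation has even multiplicity in the semisimplification of its restriction to $W_{E_{\tilde v}}$.

For $\rho_\phi$, temperedness shows that this multiplicity is the number of summands $\vartheta\boxtimes\mathrm{Sym}^l$ of $\phi_v$ with $l\ge k$ and $l\equiv k\pmod2$. Hence $\rho_\phi$ is hyperbolic at $v$ if and only if $\phi$ is.

\begin{lemma}\label{lem:test}
Let $\sigma$ be a shuffle. For each $v\in S_p$ there is a unique partition $\{1,\dots,n\}=\bigsqcup_{j\in\cJ}J_{v,j}$ such that, through class field theory,
\begin{equation}\label{eq:det}
\det\rho_j|_{W_{E_{\tilde v}}}=\prod_{a\in J_{v,j}}\delta_{v,a}.
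\end{equation}
The set $J_{v,j}$ has $\dim\rho_j$ elements and lies in the block from which $\rho_j$ comes. It is stable under $*$ if $v$ is non-split.

Moreover, there is a $C$ such that, for every $N$, the classical points $(\pi,\chi)$ with the following properties are Zariski dense in $X$.
\begin{enumerate}
\item[(a)] The point has slope at most $C$ and is $(\sigma,N)$-regular.
\item[(b)] $\phi(\pi)=\boxplus_{j\in\cJ}\Pi_j$, where $\Pi_j$ is cuspidal with exponents $\{h_{\tau,a}:a\in J_{v,j}\}$ at each $\tau\in\Sigma_v$.
\item[(c)] For all $Q\subset\cJ$ and $v\in\Sns$, $\phi(\pi)_Q$ is hyperbolic at $v$ if and only if $\rho_Q$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The weights.} Locally algebraic weights are Zariski dense in $\mathcal W$, so $X$ has a point with such a weight $\kappa_0$. By Theorem \ref{thm:eig}(2), there is an integral affinoid $\Omega\subset X$ that is finite and surjective over a polydisc $\mathcal B$ around $\kappa_0$. The slope is bounded on $\Omega$, say by $C$.

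For a suitable $M$, the twists of $\kappa_0$ by algebraic characters $k\in M\Z^{nd}$ lie in $\mathcal B$ and are Zariski dense there. Choose $k_1\in M\Z^{nd}$ in the open chamber determined by $\sigma$ and outside the finitely many hyperplanes on which sparseness fails. At a non-split place the orderings required at $\tau$ and $\tau c$ are equivalent, since $h_{\tau c,a}=-h_{\tau,a^*}$. The elements $k+p^sk_1$ converge $p$-adically to $k$, and for large $s$ they give $(\sigma,N)$-regular weights with sparse exponents. Such weights are therefore Zariski dense in $\mathcal B$.

We may increase $N$. Since $\sigma$ is a shuffle, the points of $\Omega$ above these weights are then classical, and their refinements are generic.

\emph{Specialisation.} Embed $L$ in an algebraic closure of the function field of $\Omega$. Put $t_j=\tr\rho_j$ and $t=\sum t_j$. By the density theorem for semisimple modules, $t_j(g)=t(\varepsilon_jg)$ for some $\varepsilon_j\in L[\Gamma]$.

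Let $v\in\Sns$. By Lemma \ref{lem:large} and the density of classical points, $t(gu)=t(g)$ for all $g\in W_{E_{\tilde v}}$ and all $u$ in some open subgroup of inertia. The irreducible constituents of the $\rho_j$ at $v$ thus have the form $\vartheta_b\otimes\mathrm{unr}(f_b)$. Here $\vartheta_b$ has finite image, and $\mathrm{unr}(f_b)$ is the unramified character sending Frobenius to $f_b\in L^\times$.

Let $\widetilde\Omega$ be the normalisation of $\Omega$ in a finite extension of its function field containing the $f_b$ and the coefficients of the $\varepsilon_j$. The eigenvalues of $\rho_j(g)$ are integral over $\cO(\Omega)$. Hence the $t_j(g)$ and the $f_b^{\pm1}$ are functions on $\widetilde\Omega$. Outside a proper closed subset of $\widetilde\Omega$, the following two statements hold.
\begin{itemize}
\item Each $t_j$ specialises to the trace of an irreducible representation. For this it suffices that one determinant $\det(t_j(g_ag_b))$ of size $(\dim\rho_j)^2$ does not vanish.
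\item No $\vartheta_b\otimes\mathrm{unr}(f_b)$ with $f_b$ non-constant specialises to a special representation. Indeed, only finitely many unramified twists of $\vartheta_b$ are special.
\end{itemize}
The remaining points above our weights form a Zariski-dense subset $Z\subset\widetilde\Omega$. At a point of $Z$, Lemma \ref{lem:irr} shows that the $t_j$ specialise to the $\tr\rho_{\Pi_j}$, where the $\Pi_j$ are the cuspidal summands of $\phi(\pi)$. The multiplicities of the special representations are preserved, which gives (c).

\emph{The partitions.} Fix a point of $Z$ and a place $v\in S_p$. The parameter of $\Pi_j$ at $\tilde v$ is $\bigoplus_{a\in J_j}\chi_{v,a}$ for a partition $(J_j)$ refining the blocks. If $v$ is non-split, conjugate self-duality gives $J_j^*=J_j$. For each $\tau\in\Sigma_v$, the exponents of the $\Pi_j$ define another such partition $(J_{\tau,j})$. We claim that $J_{\tau,j}=J_j$ if $N>nC$.

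Suppose that all these partitions agree on the indices less than $a$. Let $a$ be the $k$-th element of $J_j$, and let $b_\tau\ge a$ be the $k$-th element of $J_{\tau,j}$. The first $k$ elements of $J_j$ define a subobject of the filtered module of $\rho_{\Pi_j}$ at $\tilde v$. Its Hodge number is at least the one given by the $k$ smallest Hodge--Tate weights at each $\tau$. Weak admissibility and \eqref{eq:delta} give
\[
\sum_{\tau\in\Sigma_v}(h_{\tau,a}-h_{\tau,b_\tau})\ \le\sum_{b\in J_j,\ b\le a}\val\delta_{v,b}(p)\ \le\ nC .
\]
A term on the left exceeds $N$ unless $b_\tau=a$. Hence $b_\tau=a$ for all $\tau$, and the claim follows by induction.

Thus \eqref{eq:det} holds at our point for the partition $(J_j)$. There are finitely many families of partitions, so one of them occurs on a Zariski-dense subset of $Z$. For this family, \eqref{eq:det} holds identically. It is the only family with this property, since the exponents $h_{\tau,1},\dots,h_{\tau,n}$ vary independently on $X$. In particular it does not depend upon $N$ or $\sigma$. This proves (b) and the first assertions.
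\end{proof}

\begin{remark}\label{rem:odd}
Apply the lemma to $G$. If some place above $p$ is non-split, then the generic Galois representation of a component of $\cD_G$ has at most one irreducible summand of odd dimension. So when no refinement map exists, no component of $\cD_G$ has a decomposition of type $(n_1,\dots,n_r)$.
\end{remark}

\begin{definition}\label{def:adm}
A subset $Q\subset\cJ$ is \emph{central} if $\dim\rho_Q$ is even and, at each $v\in\Sns$, either $\rho_Q$ or $\rho_{\cJ\setminus Q}$ is hyperbolic. The component $X$ is \emph{$\sigma$-admissible} if $\rho_\cJ$ is not hyperbolic at any $v\in R$, and every central $Q$ satisfies
\begin{equation}\label{eq:parity}
\sum_{v\in S_p}d_v\sum_{j\in Q}\ \sum_{a\in J_{v,j}}\sigma_v(a)\equiv\#\{v\in R:\rho_Q\text{ is not hyperbolic at }v\}\pmod2 .
\end{equation}
\end{definition}

For the groups of \cite{Wh} the set $R$ is empty, and the condition is that the left side is even.

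\section{$p$-adic Langlands functoriality: existence of the morphism}\label{sec:exist}

\subsection{Classical points}

\begin{lemma}\label{lem:point}
Let $\sigma$ be a shuffle and let $N$ be sufficiently large in terms of $C$ and the data. Let $x=(\pi,\chi)$ be a $(\sigma,N)$-regular classical point of $\cD_H$ of slope at most $C$. If $\Xi_\sigma(x)\in\cD_G$, then $\phi(\pi)$ satisfies the conditions of Lemma \ref{lem:crit} for $V'=V$ and $S'=\Sns$. The converse holds if $e_G$ is large.
\end{lemma}
\begin{proof}
The exponents are distinct and the $\chi_v$ are generic. So $\phi(\pi)$ is a parameter, and we may take $S'=\Sns$. If $\Xi_\sigma(x)$ lies on $\cD_G$, then it is classical by Theorem \ref{thm:eig}(3). The corresponding automorphic representation has parameter $\phi(\pi)$, by strong multiplicity one for isobaric representations.

Conversely, Lemma \ref{lem:crit} gives an automorphic representation of $G$ with parameter $\phi(\pi)$ that is spherical outside $S\cup S_p$. It is not killed by the large idempotent $e_G$. By \S\ref{ssec:ref}, its component at $v\in S_p$ is $\Ind\chi_v^\sigma$. The classical point with the refinements $\chi_v^\sigma$ is $\Xi_\sigma(x)$.
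\end{proof}

\subsection{The refinement map}

\begin{lemma}\label{lem:shuffle}
If $\cD_H\ne\emptyset$ and $\Xi_\sigma(\cD_H)\subset\cD_G$, then $\sigma$ is a shuffle.
\end{lemma}
\begin{proof}
Suppose that $\sigma_v(a)>\sigma_v(a+1)$, with $a$ and $a+1$ in the same block. If $v$ splits, let $w=(a,a+1)$. Otherwise we also have $\sigma_v(a^*-1)>\sigma_v(a^*)$, and we let $w$ be the longest element of the group generated by $(a,a+1)$ and $(a^*-1,a^*)$. In both cases $w$ lies in the relative Weyl group of $H(F_v)$. It is a product of disjoint transpositions $(b,b')$ with $b<b'$ and $\sigma_v(b)>\sigma_v(b')$.

Take a point $(\pi,\chi)$ given by Lemma \ref{lem:test} for some shuffle and a large $N$. By \S\ref{ssec:ref}, the refinement $w\chi_v$ is accessible. It gives a point $x'\in\cD_H$ with
\[
\val\delta'_{v,b}(p)=\val\delta_{v,w(b)}(p)+\sum_{\tau\in\Sigma_v}(h_{\tau,b}-h_{\tau,w(b)}).
\]
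Choose one transposition $(b,b')$ of $w$ and put $m=\sigma_v(b')$. The set $\sigma_v^{-1}\{1,\dots,m\}$ contains $b'$ but not $b$. If it contains the smaller index of another transposition of $w$, then it contains the larger one too. The sum of the displayed valuations over this set is therefore at most $nC-N$. For large $N$, this contradicts Theorem \ref{thm:eig}(4) at $\Xi_\sigma(x')$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Let $E/F$ be any CM extension, let $p$ be any prime above which $H$ and $G$ are quasi-split, and let $e_H$ be any tame level with $\cD_H\ne\emptyset$. For a refinement map $\sigma$, the following are equivalent.
\begin{enumerate}
\item The morphism $\Xi_\sigma:\cD_H\to\cD_G$ exists for some tame level $e_G$.
\item It exists for every large $e_G$.
\item $\sigma$ is a shuffle and every irreducible component of $\cD_H$ is $\sigma$-admissible.
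\end{enumerate}
More precisely, let $\sigma$ be a shuffle and let $X$ be an irreducible component of $\cD_H$. If $X$ is $\sigma$-admissible and $e_G$ is large, then $\Xi_\sigma$ is a finite morphism from $X$ onto an irreducible component of $\cD_G$. If $X$ is not $\sigma$-admissible, then $X\cap\Xi_\sigma^{-1}(\cD_G)$ is nowhere dense in $X$ for every $e_G$.
\end{theorem}
\begin{proof}
Consider the points of Lemma \ref{lem:test} for a large $N$. By (a), the exponent $h_{\tau,a}$ has position $\sigma_v(a)$ for $\tau\in\Sigma_v$. By (b), $\pos(Q)$ is therefore the left side of \eqref{eq:parity}. By (c), the parameter $\phi(\pi)$ satisfies the conditions of Lemma \ref{lem:crit} if and only if $X$ is $\sigma$-admissible. In particular, admissibility is unaffected by enlarging $S$.

If $X$ is $\sigma$-admissible and $e_G$ is large, Lemma \ref{lem:point} shows that the closed subspace $\Xi_\sigma^{-1}(\cD_G)$ contains a Zariski-dense subset of $X$. As $X$ is reduced, we obtain a morphism $X\to\cD_G$. Both spaces are finite over $\cT$, so this morphism is finite. Its image is an irreducible component by dimension.

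If $X$ is not $\sigma$-admissible, the same lemma shows that $X\cap\Xi_\sigma^{-1}(\cD_G)$ is a proper closed analytic subset of $X$. The equivalences now follow from Lemmas \ref{lem:large} and \ref{lem:shuffle}.
\end{proof}

\begin{corollary}\label{cor:white}
Suppose that $G$ is quasi-split at all finite places. The morphism exists for every shuffle and every large $e_G$ in each of the following cases.
\begin{enumerate}
\item For some $\lambda\in\Sns$, all the parameters in $\Phi_\lambda$ are discrete.
\item No place above $p$ splits, and $d(n+1)$ is even.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, apply the last assertion of Lemma \ref{lem:crit} at the points of Lemma \ref{lem:test}. In the second, let $\dim\rho_Q=2k$. The set $\bigcup_{j\in Q}J_{v,j}$ is stable under $*$, which has at most one fixed point. It thus consists of $k$ pairs $\{a,a^*\}$, and the left side of \eqref{eq:parity} is $d(n+1)k$.
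\end{proof}

The first case contains White's theorem.

\subsection{Existence at every level}

\begin{theorem}\label{thm:all}
Suppose that $r\ge2$ and that every place above $p$ splits. For a refinement map $\sigma$, the following are equivalent.
\begin{enumerate}
\item For every $S$ and $e_H$, the morphism $\Xi_\sigma:\cD_H\to\cD_G$ exists for some $e_G$.
\item $G$ is quasi-split at all finite places, $\sigma$ is a shuffle, and the parity of $\sum_{v\in S_p}d_v\sigma_v(a_v)$ is the same for all $(a_v)\in\bigcup_{i=1}^rI_i^{S_p}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2), and let $\gamma$ be the common parity. For each $j$, the sets $J_{v,j}$ can be arranged into $\dim\rho_j$ tuples lying in one block. The left side of \eqref{eq:parity} is thus congruent to $\gamma\dim\rho_Q$, which is even. Theorem \ref{thm:main} gives (1).

For the converse we construct points of $\cD_H$ from Hecke characters. Enlarge $S$ so that $\#\Sns\ge2$. For $v\in\Sns$ and $1\le j\le n$, choose characters $\theta_{j,v}$ of the infinite compact group $U(1)(F_v)$ that are trivial on the roots of unity of $E$. We impose two conditions on each block $I_i$. At every $v\in\Sns$, some character has odd multiplicity among the $\theta_{j,v}$ with $j\in I_i$. At one such place, these $n_i$ characters are distinct.

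An element of $U(1)(F)$ that is a unit at every finite place is a root of unity. Hence there is an automorphic character $\theta_j$ of $U(1)$ with the chosen components, trivial on the maximal compact subgroups at the other finite places, and with any prescribed infinity type divisible by the number of roots of unity in $E$. Let $\Pi_j$ be its base change multiplied by $\mu_{n-1}$.

Let $\sigma'$ be a shuffle and let $\beta_v$, for $v\in S_p$, be permutations preserving the blocks. Since $\bigcup\Sigma_v$ is a CM type, we may choose the infinity types so that $\Pi_j$ has position $\sigma'_v\beta_v(j)$ at each $\tau\in\Sigma_v$, with all gaps greater than $N$. By Lemma \ref{lem:crit}, $\boxplus_{j\in I_i}\Pi_j$ is the parameter of an automorphic representation of $U(V_i)$. Its tame level may be taken independent of $N$, since the $\Pi_j$ vary only by unramified twists at split places.

Put $\chi_{v,\beta_v(j)}=\Pi_{j,\tilde v}$. Then $\delta_{v,\beta_v(j)}$ corresponds to the restriction of $\rho_{\Pi_j}$, so it takes unit values. For large $N$ the refinement is generic, and hence accessible. We obtain $(\sigma',N)$-regular classical points of slope $0$ on a fixed eigenvariety $\cD_H$.

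Now assume (1). Since this eigenvariety is non-empty, $\sigma$ is a shuffle by Lemma \ref{lem:shuffle}. Take $\sigma'=\sigma$. By Lemma \ref{lem:point}, $\boxplus_j\Pi_j$ satisfies the conditions of Lemma \ref{lem:crit} for $V$ when $N$ is large, whatever our choices.

Suppose that $v\in R$, so that $n$ is even. We can pair off the indices so that no block is a union of pairs: list the blocks of even size first, and use the pairs $(2,3),(4,5),\dots,(n,1)$. Choose the $\theta_{j,v}$ to agree exactly on these pairs, and choose distinct characters at the other places. Then $\boxplus_j\Pi_j$ is hyperbolic at $v$, a contradiction. Hence $R=\emptyset$.

Suppose finally that the parity is not constant. As $r\ge2$, there are tuples $(a_v)\in I_i^{S_p}$ and $(b_v)\in I_{i'}^{S_p}$ of different parities with $i\ne i'$. Fix $j\in I_i$ and $j'\in I_{i'}$, and choose $\beta_v(j)=a_v$ and $\beta_v(j')=b_v$. At each $v\in\Sns$, take $\theta_{j,v}=\theta_{j',v}$ with no other coincidence. Then $Q=\{j,j'\}$ is central and
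\[
\pos(Q)=\sum_{v\in S_p}d_v\bigl(\sigma_v(a_v)+\sigma_v(b_v)\bigr)
\]
is odd. This is again a contradiction.
\end{proof}

\begin{remark}\label{rem:ex}
If $p$ splits completely, the morphism for $U(3)\times U(1)\to U(4)$ fails to exist at some level, for every $\sigma$. This includes the extensions $E/F$ considered in \cite{Wh}, so the hypothesis made there at the auxiliary place cannot be omitted.

The failure can occur on every component. Let $F=\Q$, let $p$ be split, and consider $U(1)^3\to U(3)$ with maximal tame level on $U(1)^3$. Any two of the three characters form a central subset, and the two in positions $1$ and $2$ violate \eqref{eq:parity}. Thus no component transfers, for any $\sigma$ and any $e_G$.
\end{remark}

\begin{remark}
We do not determine the exceptional locus inside a component that is not admissible. Nor do we decide which individual components transfer under a refinement map that is not a shuffle.
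\end{remark}

\section{$p$-adic Langlands functoriality: big Hecke algebras}\label{sec:big}

In this section $G$ is quasi-split at all finite places, and some $v_0\in S_p$ splits.

\subsection{The Hecke algebras}
Let $\cO$ be the ring of integers in a sufficiently large finite extension of $\Q_p$. Let $U$ be a product of definite unitary groups and $s\ge0$ copies of the quasi-split group $U(1,1)$, in $n$ variables altogether. We allow $s>0$ only if $F=\Q$. Let $\cH_U$ be the spherical Hecke algebra over $\cO$ at the split places outside $S\cup S_p$, and write $\psi_\pi$ for the system of eigenvalues of $\pi$. The direct sum gives a homomorphism $\xi^*:\cH_G\to\cH_U$. It is defined over $\cO$, because the Hecke characters $\mu_k|\cdot|^{-k/2}$ are algebraic.

We use levels $K=K^pK_p$ and coefficient lattices that are products over the factors of $U$, with $K_p$ so small that $K$ is neat. The associated locally symmetric space $Y_K$ is a product of finite sets and $s$ open curves. Put $M(K,W)=H^s(Y_K,W)$. This is the top degree of cohomology. So $M(K,-)$ is right exact, corestriction is surjective, and $M(K,W)$ is the tensor product of the corresponding modules for the factors.

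If $s=0$, we give $\cH_U$ the topology defined by the annihilators of the modules $M(K^pK_p,\cO/p^m)$, as $K_p$ and $m$ vary. Its completion is the \emph{big Hecke algebra} $\mathbf T_U(K^p)$. If $\pi$ is automorphic of tame level $K^p$, then $\psi_\pi$ is continuous, because a small $K_p$ acts trivially on the coefficient lattice modulo $p^m$.

\subsection{Congruences}

\begin{lemma}\label{lem:cong}
There is an element $u\in\cH_U$, equal to $1$ if $s=0$, such that $\psi_\pi(u)\ne0$ for all tempered $\pi$ and the following holds. Let $W_0$ and $W$ be lattices in irreducible algebraic representations, and let $K$ and $m$ be given. Then there are finitely many cuspidal representations $\pi$ of tame level $K^p$, cohomological for $W$ and supercuspidal at $v_0$, such that $u\cdot\bigcap_\pi\ker\psi_\pi$ annihilates $M(K,W_0/p^m)$.
\end{lemma}
\begin{proof}
Shrink $K$ at $p$ to a group $K'$ that acts trivially on $W/p^m$ and $W_0/p^m$. We may assume that its factors at $v_0$ are the principal congruence subgroups of level $p^k$, with $k\ge m$. On such a factor of $K'_{v_0}$, consider the homomorphism
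\[
\lambda(1+p^kx)=\mathrm{Tr}_{F_{v_0}/\Q_p}\bigl(y\tr(\beta x)\bigr)\in\Z/p^m .
\]
Here $y$ generates the inverse different, and $\beta$ is an invertible integral matrix whose reduction has irreducible characteristic polynomial.

Let $\zeta\ne1$ be a $p^m$-th root of unity. On the last congruence subgroup on which it is non-trivial, $\zeta^\lambda$ is given by a non-zero multiple of the reduction of $\beta$. Its intertwining is therefore compact modulo the centre, and every irreducible representation containing it is supercuspidal \cite{Cy}.

Let this factor act on $\cO[T]/(1+T+\dots+T^{p^m-1})$ through $T^\lambda$, and let $\Lambda$ be the tensor product of these modules over the factors. Setting $T=1$ shows that $W\otimes\Lambda$ surjects onto the trivial module $\cO/p^m$. Hence a sum of copies of $M'=M(K',W\otimes\Lambda)$ surjects onto $M(K',W_0/p^m)$, and so onto $M(K,W_0/p^m)$. Only representations that are supercuspidal at $v_0$ contribute to $M'\otimes\qpbar$. This space is thus cuspidal and semisimple, and the intersection of the kernels of its eigensystems maps $M'$ into its torsion submodule.

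It remains to kill the torsion, which is zero if $s=0$. For a factor $U(1,1)$, the torsion in $H^1$ is a quotient of an $H^0$ with finite coefficients. Fix a split prime $\ell\notin S\cup S_p$. By strong approximation, $GL_2(\Q_\ell)$ acts on sets of connected components through the determinant. So $T_{\ell,1}^2-(\ell+1)^2T_{\ell,2}$ kills every such $H^0$, where $T_{\ell,1}$ and $T_{\ell,2}$ are the standard Hecke operators. This element is non-zero on tempered spherical representations. Take $u$ to be the product of these elements over the $s$ factors.
\end{proof}

\begin{lemma}\label{lem:weight}
If $F=\Q$, assume that $U$ has at most one factor $U(1)$. Then there is a regular weight $W$ with the following property. For every cuspidal $\pi$ that is cohomological for $W$ and supercuspidal at $v_0$, the sum $\phi(\pi)$ is a parameter satisfying the conditions of Lemma \ref{lem:crit} for $V$.
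\end{lemma}
\begin{proof}
The cuspidal summands of $\phi(\pi)$ correspond to the factors of $U$. By choosing $W$, we may distribute the positions $1,\dots,n$ among the factors as we please, independently at each real place. Let $P$ be the set of odd positions or the set of even positions. It suffices that each factor receives in total an even number of positions in $P$. For then $\pos(Q)$ is even whenever $\phi_Q$ has even rank.

If $d$ is even, use the same distribution at all places. Let $d$ be odd. Since $R=\emptyset$, we have $n\not\equiv2\pmod4$. We can therefore choose $P$ of even size $k\le(n+1)/2$, and then $3k/2\le n$.

If $d\ge3$, choose disjoint sets $B_1,B_2,B_3$ of $k/2$ indices each. At three places, give the positions in $P$ to $B_1\cup B_2$, $B_2\cup B_3$ and $B_3\cup B_1$ respectively, and then reorder within each block. Use one common distribution at the other $d-3$ places.

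If $d=1$, we hand out the positions in $P$ two at a time. This is possible if $k\le n-o$, where $o$ is the number of factors of odd dimension. Our assumption gives $o\le(n+2)/3$, which suffices for $n\ge7$. For $n=3,4,5$ we have $k=2\le n-o$, and for $n=1$ we have $k=0$.
\end{proof}

\subsection{Existence of the transfer}

\begin{theorem}\label{thm:big}
Suppose that $G$ is quasi-split at all finite places and that some place above $p$ splits. For every tame level $K_H^p$ there is a tame level $K_G^p$, hyperspecial outside $S$, such that $\xi^*$ extends to a continuous homomorphism
\[
\mathbf T_G(K_G^p)\longrightarrow\mathbf T_H(K_H^p).
\]
\end{theorem}
\begin{proof}
We may shrink $K_H^p$ at $S$ so that it is a product over the factors. If $F\ne\Q$, put $U=H$. If $F=\Q$, obtain $U$ from $H$ by replacing pairs of factors $U(1)$ with $U(1,1)$ until at most one remains.

Every automorphic representation $\pi$ of $H$ of tame level $K_H^p$, whose exponents differ pairwise by more than $1$, transfers to a cuspidal representation $\pi'$ of $U$. Indeed, on the quasi-split factors we may take all the $\eta_v$ trivial in Theorem \ref{thm:class}, and a tempered discrete automorphic representation is cuspidal. By the proof of Lemma \ref{lem:large}, all the $\pi'$ have a common tame level $K_U^p$. Here the hyperspecial subgroups of $U(1,1)$ are chosen to match the Whittaker datum. Choose $K_G^p$ large with respect to $K_U^p$.

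We shall use the following observation for both $U$ and $H$. Let $\psi_1,\dots,\psi_k$ be classical eigensystems such that each $\psi_i\xi^*$ is continuous on $\cH_G$, and put $\mathfrak a=\bigcap\ker\psi_i$. Then the inverse image of $\mathfrak a+(p^m)$ under $\xi^*$ is open. This holds because the quotient by $\mathfrak a$ is a finitely generated $\cO$-submodule of $\qpbar^k$, so that its $p$-adic topology is the induced one.

Let $W$ be given by Lemma \ref{lem:weight}. By Lemma \ref{lem:crit}, applied with $S'$ the set of non-split places in $S\cup S_p$, the representations in Lemma \ref{lem:cong} have automorphic transfers to $G$ of tame level $K_G^p$. Their eigensystems therefore pull back to continuous ones. By the observation, for all $W_0$, $K=K_U^pK_p$ and $m$, there is an open ideal $\mathfrak b\subset\cH_G$ such that
\begin{equation}\label{eq:kill}
u\,\xi^*(\mathfrak b)\,M(K,W_0/p^m)=0 .
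\end{equation}
If $U=H$, then $u=1$ and this proves the theorem.

Otherwise, let $\pi$ and $\pi'$ be as above. The eigensystem $\psi_{\pi'}$ occurs in some $M(K,W_0)\otimes\qpbar$. Since $M(K,W_0/p^m)=M(K,W_0)/p^m$, equation \eqref{eq:kill} gives
\[
\psi_{\pi'}(u)\,\psi_{\pi'}(\xi^*\mathfrak b)\subset p^m\overline{\Z}_p .
\]
As $\psi_{\pi'}(u)\ne0$ and $m$ is arbitrary, $\psi_\pi\xi^*=\psi_{\pi'}\xi^*$ is continuous. Finally, apply Lemma \ref{lem:cong} to $H$ itself, with trivial $W_0$ and with a weight whose exponents differ pairwise by more than $1$. By the observation, the annihilator of each $M(K_H^pK_p,\cO/p^m)$ has open inverse image in $\cH_G$.
\end{proof}

In particular, every point of the components in Remark \ref{rem:ex} has a transfer to the big Hecke algebra of $U(3)$, although none of these components transfers to the eigenvariety.

\begin{thebibliography}{AGIKMS}

\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

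\bibitem[BC]{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem[BH]{BH} G. B\"ockle and C.-Y. Hui, \emph{Weak abelian direct summands and irreducibility of Galois representations}, arXiv:2404.08954.

\bibitem[Ca1]{Ca1} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).

\bibitem[Ca2]{Ca2} A. Caraiani, \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).

\bibitem[Cy]{Cy} H. Carayol, \emph{Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ec. Norm. Sup\'er. 17 (1984).

\bibitem[CZ]{CZ} R. Chen and J. Zou, \emph{Arthur's multiplicity formula for even orthogonal and unitary groups}, arXiv:2103.07956.

\bibitem[Ch1]{Ch1} G. Chenevier, \emph{Familles $p$-adiques de formes automorphes pour $GL_n$}, J. Reine Angew. Math. 570 (2004).

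\bibitem[Ch2]{Ch2} G. Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. 126 (2005).

\bibitem[Ch3]{Ch3} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, London Math. Soc. Lecture Note Ser. 414 (2014).

\bibitem[Em1]{Em1} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).

\bibitem[Em2]{Em2} M. Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. 164 (2006).

\bibitem[EP]{EP} M. Emerton and V. Pa\v{s}k\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, arXiv:1809.06598.

\bibitem[FS]{FS} J. Fintzen and S. W. Shin, \emph{Congruences of algebraic automorphic forms and supercuspidal representations}, arXiv:2009.08476.

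\bibitem[HD]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[Ha]{Ha} D. Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. 730 (2017).

\bibitem[Ic]{Ic} A. Ichino, \emph{Theta lifting for tempered representations of real unitary groups}, arXiv:2008.06174.

\bibitem[JN]{JN} C. Johansson and J. Newton, \emph{Irreducible components of extended eigenvarieties and interpolating Langlands functoriality}, arXiv:1703.03568.

\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[Ke]{Ke} D. Keys, \emph{Principal series representations of special unitary groups over local fields}, Compositio Math. 51 (1984).

\bibitem[Lo]{Lo} D. Loeffler, \emph{Overconvergent algebraic automorphic forms}, Proc. Lond. Math. Soc. 102 (2011).

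\bibitem[Lu]{Lu} J. Ludwig, \emph{$L$-indistinguishability on eigenvarieties}, J. Inst. Math. Jussieu 17 (2018).

\bibitem[Ma]{Ma} D. Majumdar, \emph{Endoscopic transfer between eigenvarieties for definite unitary groups}, arXiv:1410.4649.

\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

\bibitem[NT]{NT} J. Newton and J. A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, Publ. Math. IH\'ES 134 (2021).

\bibitem[PT]{PT} S. Patrikis and R. Taylor, \emph{Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. 151 (2015).

\bibitem[Sc]{Sc} P. Scholze, \emph{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[Wh]{Wh} P.-J. White, \emph{$p$-adic Langlands functoriality for the definite unitary group}, arXiv:1206.2193.

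\end{thebibliography}

\end{document}
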